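\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\operatorname{opt}}
\title{A Simpler Proof of a Stronger Integrality Gap Bound\\
for Multicommodity Flow on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Harb~\cite{Harb} recently showed that the integrality gap for weighted unit-demand multicommodity flow on trees is at least \(2/5\). We give a simpler proof, which also raises the bound to \(1/2\). The proof is an induction that cuts one request into two halves at each step. The only outside result it needs is that minimum-cost flow problems have integral optima, computable in polynomial time.
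\end{abstract}

\section{Introduction and main result}
\label{sec:introduction}

An instance consists of a tree \(T=(V,E)\), a vector \(u\) of positive integer edge capacities, and a finite set \(F\) of \emph{requests}. A request \(f\) is a labeled path of \(T\) with a weight \(w_f\ge0\); the labels allow the same path to occur several times. Let \(\ell(f)\in\{0,1\}^E\) be the indicator vector of the edges of \(f\). The \emph{weight} and \emph{load} of a set \(S\) of requests are
\[
  w(S)=\sum_{f\in S}w_f
  \qquad\text{and}\qquad
  \ell(S)=\sum_{f\in S}\ell(f),
\]
and \(S\) is \emph{feasible} when \(\ell(S)\le u\). The problem of finding a heaviest feasible set has the linear relaxation
\begin{equation}
  \text{maximize}\quad\sum_f w_fx_f
  \qquad\text{subject to}\quad
  \sum_f x_f\,\ell(f)\le u,\quad 0\le x\le1.
\label{eq:lp}
\end{equation}
Its \emph{integrality gap} is the largest \(\rho\) such that every instance has a feasible set weighing at least \(\rho\) times the LP optimum.

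\begin{theorem}\label{thm:main}
If \(x\) is feasible for~\eqref{eq:lp}, then some feasible set \(S\subseteq F\) satisfies
\[
  w(S)\ge\frac12\sum_{f\in F}w_fx_f.
\]
In particular, the integrality gap is at least \(1/2\). When the input is rational, \(S\) can be computed in polynomial time.
\end{theorem}

The main theorem of Harb~\cite[Theorem~1.2]{Harb} is this statement with \(2/5\) in place of \(1/2\). To our knowledge, \(2/5\) was the best previous bound for general weights and capacities.

\paragraph{Related work.} For unit weights, the bound \(1/2\) is due to Garg, Vazirani, and Yannakakis~\cite{GVY}. For general weights, Cheriyan, Jord\'an, and Ravi~\cite{CJR} obtained \(2/3\) when \(x\) is half-integral, and Chekuri, Mydlarz, and Shepherd~\cite{CMS} obtained \(1/4\) for every \(x\). The three leaf-to-leaf paths of a unit-capacity star with three edges show that the gap is at most \(2/3\).

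K\"onemann, Parekh, and Pritchard~\cite{KPP} used iterated relaxation to round \(x\) with no loss of weight while overloading each edge by at most two. Harb applies their theorem to four copies of the instance and divides the result into ten feasible color classes. That division uses a bin-packing lemma, a recursion that contracts stars and relocates bins, and a precoloring extension theorem of Edwards et al.~\cite{EGHKPS}. None of these ingredients is needed here.

Our proof borrows from other sources. Cutting a path at its highest vertex to obtain a tractable problem is standard in tree augmentation, where the idea goes back to Frederickson and J\'aJ\'a~\cite{FJ}. Treating the deepest requests first is the order used in~\cite{GVY}. Our rule for weighting the two halves is adapted from the matroid intersection algorithm of Garg, Jordan, and Svensson~\cite{GJS}, which builds on the local ratio technique~\cite{BE,PS} and is the closest earlier argument we know. They extract their solution from a kernel of two matroids. We instead undo the cuts one at a time, using a case of the classical substitutes property of network flows (see Gale and Politof~\cite{GP}), which we prove directly.

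\subsection*{The idea of the proof}

Root the tree. If every request runs straight toward the root, then~\eqref{eq:lp} is a flow problem and has an integral optimum. We reach this situation by cutting the requests, one at a time, at their highest vertices.

Each cut comes with a number \(g\ge0\). We weight the two halves so that the LP value does not fall, the best solution made of halves improves by at least \(2g\), and undoing the cut costs any solution at most \(g\). Let \(M\) be the optimum after all the cuts. Then \(M\) is at least the original LP value, and \(M\ge2\sum g\). Undoing all the cuts leaves a solution of weight at least \(M-\sum g\ge M/2\).

\section{Reduction to vertical and bent requests}
\label{sec:reduction}

Fix a root of \(T\). The \emph{apex} of a path is its vertex nearest to the root. A path with at least one edge is \emph{vertical} if its apex is one of its endpoints, and \emph{bent} otherwise. We regard a vertical path as starting at its lower endpoint and ending at its apex. The apex of a bent path divides it into two vertical paths, its \emph{arms}.

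For a set \(A\) of vertical requests and a vector \(c\in\mathbb Z_{\ge0}^E\), put
\[
  \opt_A(c)=\max\{w(X):X\subseteq A,\ \ell(X)\le c\}.
\]
The next fact is standard; Appendix~\ref{sec:flow} recalls why it holds.

\begin{lemma}\label{lem:flow}
For vertical requests \(A\) and capacities \(c\in\mathbb Z_{\ge0}^E\), the optimum of~\eqref{eq:lp} equals \(\opt_A(c)\). A set attaining it is found by one minimum-cost flow computation.
\end{lemma}

Part of the way through the cuts, an instance has requests of both kinds. We therefore prove the following statement, in which the vertical requests earn a bonus.

\begin{theorem}\label{thm:split}
Let a rooted tree have positive integer capacities \(u\), a set \(A\) of vertical requests, and a set \(B\) of bent requests. Assume that
\begin{equation}
  \text{no apex of a request in \(B\) is an interior vertex of a request in \(A\).}
  \tag{$*$}\label{eq:invariant}
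\end{equation}
If \(x\) is feasible for~\eqref{eq:lp} on \(A\cup B\), then some feasible set \(S\subseteq A\cup B\) satisfies
\[
  2w(S)\ge\sum_{f\in A\cup B}w_fx_f+\opt_A(u).
\]
\end{theorem}

\paragraph{Making every request bent.} As in~\cite{Harb}, prolong each request of \(F\) at both ends to two new leaves of its own, through new edges of capacity one. This changes neither the feasible sets nor the feasible solutions of~\eqref{eq:lp}. The root is still an original vertex, so every request is now bent, including any whose endpoints used to coincide. Theorem~\ref{thm:split} with \(A=\emptyset\) and \(B=F\) then gives the inequality in Theorem~\ref{thm:main}. The running time is treated in Section~\ref{sec:algorithm}.

\section{The splitting argument}
\label{sec:splitting}

Take a root with two child edges of capacity one, carrying vertical requests of weights \(3\) and \(2\). A bent request of weight \(10\) on these two edges beats them by \(g=5\). Replace it by its arms, with weights \(3+g=8\) and \(2+g=7\). The best vertical solution improves from \(5\) to \(15\), that is, by \(2g\). A solution using both arms can trade them for the bent request, and a solution using one arm can trade it for the old request on the same edge. Each trade costs \(g\).

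In general, the role of the numbers \(3\) and \(2\) is played by the \emph{price} of an arm \(a\): the weight \(\opt_A(u)-\opt_A(u-\ell(a))\) that the vertical requests must give up to make room for it. We need to know that the price does not drop when other paths to the root take up capacity. This is the following lemma, proved by a single exchange in Appendix~\ref{sec:exchange}.

\begin{lemma}\label{lem:exchange}
Let \(A\) be a set of vertical requests in a rooted tree with integer capacities \(u\). Let \(a\) be a vertical path ending at the root, and let \(d\) be the load of a collection of vertical paths that also end at the root. If \(d+\ell(a)\le u\), then
\[
  \opt_A(u-d)-\opt_A(u-d-\ell(a))\ \ge\ \opt_A(u)-\opt_A(u-\ell(a)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Write \(W=\sum_f w_fx_f\) and use induction on \(|B|\). If \(B\) is empty, take \(S\) attaining \(\opt_A(u)\). Lemma~\ref{lem:flow} gives \(w(S)\ge W\), and the claim follows.

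Otherwise, choose \(f\in B\) whose apex \(v\) is as deep as possible, and let \(a\) and \(b\) be its arms. Let \(T_a\) be the subtree, rooted at \(v\), formed by \(v\), the child of \(v\) on \(a\), and all descendants of that child. Define \(T_b\) likewise. A path with edges both inside and outside one of these subtrees has \(v\) as an interior vertex, so by~\eqref{eq:invariant} it is not in \(A\). Hence \(\opt_A\) \emph{separates}: it is the sum of three independent optima, over the edges of \(T_a\), the edges of \(T_b\), and the remaining edges.

\paragraph{Splitting the request.} The prices of the arms are the nonnegative numbers
\[
  p_a=\opt_A(u)-\opt_A(u-\ell(a)),
  \qquad
  p_b=\opt_A(u)-\opt_A(u-\ell(b)).
\]
Pay as much of them as possible out of \(w_f\), and let \(g\ge0\) be what is left:
\[
  \alpha=\min\{p_a,w_f\},\qquad
  \beta=\min\{p_b,w_f-\alpha\},\qquad
  g=w_f-\alpha-\beta.
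\]
Make \(a\) and \(b\) new requests with weights
\[
  w_a=\alpha+g,\qquad w_b=\beta+g,
  \qquad\text{so that}\qquad w_a+w_b=w_f+g.
\]
Put \(A'=A\cup\{a,b\}\) and \(B'=B\setminus\{f\}\). We claim that
\begin{equation}
  \opt_{A'}(u)\ge\opt_A(u)+2g.
\label{eq:gain}
\end{equation}
For \(g=0\) this holds because \(A\subseteq A'\). For \(g>0\) we have \(\alpha=p_a\) and \(\beta=p_b\). Separation gives \(\opt_A(u-\ell(a)-\ell(b))=\opt_A(u)-p_a-p_b\). Adding \(a\) and \(b\) to a set attaining this value adds weight \(p_a+p_b+2g\), which proves~\eqref{eq:gain}.

The interior vertices of \(a\) and \(b\) are deeper than \(v\), so \(A'\) and \(B'\) satisfy~\eqref{eq:invariant}. Replacing the variable \(x_f\) by \(x_a=x_b=x_f\) preserves all fractional loads and gives value \(W+gx_f\ge W\). By induction and~\eqref{eq:gain}, there is a feasible \(S'\subseteq A'\cup B'\) with
\[
  2w(S')\ge W+\opt_A(u)+2g.
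\]
It therefore suffices to find a feasible \(S\subseteq A\cup B\) with \(w(S)\ge w(S')-g\).

\paragraph{Undoing the split.} If \(S'\) contains neither arm, take \(S=S'\). If it contains both, replace them by \(f\); the load is unchanged and the weight falls by \(g\).

By symmetry, the remaining case is that \(S'\) contains \(a\) but not \(b\). Let \(R=S'\cap B'\) and \(d=\ell(R)\). Let \(S\) consist of \(R\) and a subset of \(A\) attaining \(\opt_A(u-d)\). This set is feasible.

No request of \(R\) has its apex deeper than \(v\). Thus any such request that uses an edge of \(T_a\) contains \(v\), and meets \(T_a\) in a vertical path ending at \(v\). Also \(d+\ell(a)\le u\), since \(S'\) is feasible. So Lemma~\ref{lem:exchange} applies to the tree \(T_a\) and the requests of \(A\) inside it. By separation, the optima outside \(T_a\) cancel in both differences of the lemma, and we obtain
\[
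  \opt_A(u-d)\ \ge\ \opt_A(u-d-\ell(a))+p_a\ \ge\ w(S'\cap A)+p_a.
\]
The second inequality holds because \(S'\cap A\) has load at most \(u-d-\ell(a)\). Finally, \(w_a\le p_a+g\) gives
\[
  w(S)\ge w(R)+w(S'\cap A)+p_a=w(S')-w_a+p_a\ge w(S')-g.\qedhere
\]
\end{proof}

\section{The algorithm}
\label{sec:algorithm}

Root the tree and add the new leaves. Split the requests in order of nonincreasing apex depth, each time computing the two prices from the arms created so far. Find a heaviest feasible set of arms. Then undo the splits from last to first, as in the proof. The procedure never looks at \(x\), so it need not solve~\eqref{eq:lp}.

By Lemma~\ref{lem:flow}, a split takes three minimum-cost flow computations, the heaviest set of arms takes one, and undoing a split takes at most one. The total is at most \(4|F|+1\) computations, each on a network with \(O(|V|+|F|)\) vertices and arcs. The numbers also stay small: once the input weights are scaled to integers, both arms of \(f\) receive integer weights between \(0\) and \(w_f\). The running time is therefore polynomial, which completes the proof of Theorem~\ref{thm:main}.

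\appendix
\section{Vertical requests as a flow}
\label{sec:flow}

We use the following textbook theorem~\cite[Chapter~12]{Schrijver}. A feasible minimum-cost flow problem with integer supplies and integer arc capacities has an integral optimal solution, and for rational costs one can be found in polynomial time.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For \(z\in\mathbb R^E\) and a nonroot vertex \(v\), let \((\partial z)_v\) be the value of \(z\) on the parent edge of \(v\) minus its sum over the child edges of \(v\). The linear map \(\partial\) is injective, since \(z\) can be recovered from \(\partial z\) by working up from the leaves. For a vertical path \(h\), the vector \(\partial\ell(h)\) is \(+1\) where \(h\) starts, \(-1\) where it ends (unless that is the root), and \(0\) elsewhere.

Represent the slack of each edge \(e\) by a one-edge path of weight zero, whose variable ranges over \([0,c_e]\). The capacity constraints become \(\sum_h x_h\ell(h)=c\), or equivalently \(\sum_h x_h\,\partial\ell(h)=\partial c\). View each path \(h\) as an arc from its start to its end, with cost \(-w_h\) and flow \(x_h\). The equations then say that each nonroot vertex \(v\) has net outflow \((\partial c)_v\), with the root absorbing the balance. This is a feasible minimum-cost flow problem with integer supplies and capacities.
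\end{proof}

\section{Exchange lemma}
\label{sec:exchange}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let \(X\) attain \(\opt_A(u)\), and let \(Y\) attain \(\opt_A(u-d-\ell(a))\). Pad them with new one-edge requests of weight zero until \(\ell(X)=u\) and \(\ell(Y)=u-d-\ell(a)\).

Form a directed multigraph on the vertices of the tree. Each request of \(X\setminus Y\) gives an arc from its start up to its end, and each request of \(Y\setminus X\) gives an arc from its end down to its start. With \(\partial\) as in Appendix~\ref{sec:flow}, outdegree minus indegree at the nonroot vertices is
\[
  \partial\bigl(\ell(X)-\ell(Y)\bigr)=\partial d+\partial\ell(a).
\]
Because \(a\) and the paths making up \(d\) all end at the root, this vector is nonnegative, and it is positive at the start \(s\) of \(a\). A walk from \(s\) along unused arcs therefore cannot get stuck before it reaches the root. Let \(Z\) be the set of requests used by such a walk from \(s\) to the root.

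Traced in the tree, this walk crosses each edge of \(a\) once more upward than downward, and every other edge equally often in both directions. Hence \(\ell(Z\cap X)-\ell(Z\cap Y)=\ell(a)\). Each request of \(Z\) lies in exactly one of \(X\) and \(Y\); move it to the other. The two sets now have loads \(u-\ell(a)\) and \(u-d\), and their combined weight has not changed. Discarding the padding shows that
\[
  \opt_A(u-\ell(a))+\opt_A(u-d)\ \ge\ \opt_A(u)+\opt_A(u-d-\ell(a)).\qedhere
\]
\end{proof}

\end{document}
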